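# Sum-product series with a meromorphic driving function: endless continuation and integral resurgence.

Claude

*Autonomous unpublished manuscript*

**Abstract.** *We prove the resurgence of sum-product series for every meromorphic driving function that does not approach the value 1 too fast at infinity. We show that (i) the inner generators, the outer generators and, in the absence of poles on $]0,1[$, the series itself are endlessly continuable; (ii) their singularities lie over an explicit set, which may be dense; (iii) all resurgence constants, on all sheets, are integers. In particular, the perturbative series of the figure-eight knot at the trivial flat connection is resurgent, and so is the loop expansion of its coloured Jones polynomial.*

**Contents.** 1 Introduction. 2 From sectorial functions to endless continuation. 3 Gamma products and their heights. 4 Inner generators. 5 Outer generators. 6 The original generator. 7 Examples. Application to the knot $4_1$. 8 Earlier work and references.

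## 1 Introduction.

### 1.1 Sum-product series and their generators.

**The series.** Let $F$ be a non-constant meromorphic function on $\mathbb C$, and $f=-\log F$. Écalle and Sharma [ES] attach to it the sum-product series
$$j(\zeta)=\sum_{n\ge1}J(n)\zeta^n,\qquad J(n)=\sum_{0\le m<n}\ \prod_{1\le k\le m}F(k/n).$$
(Their coefficient is $F(0)J(n)$, or $J(n)-1$ if $F(0)\in\{0,\infty\}$.) Their central assertion is that the singularities of $j$ are copies of a few local objects, the *outer* and *inner generators*. When $F$ has zeros or poles, the global picture is only sketched there.

We write $D$ for the set of zeros and poles of $F$, $d_a\in\mathbb Z$ for the order of $F$ at $a$, and $C=F^{-1}(1)$.

**Inner generators.** Put
$$\beta(\tau)=\frac1{2\sinh(\tau/2)}=\frac1\tau+\sum_{r\ge1}\beta_r\tau^r,\qquad \tilde A(x,n)=\exp\Big(-\sum_{r\ge1}\beta_rn^{-r}f^{(r)}(x)\Big).$$
Near $c\in C$ take the determination of $f$ that vanishes at $c$, say to order $\kappa$. Then $\operatorname{Re}(n\int_c^xf)$ is positive in $\kappa+1$ *valleys*, which turn with $\arg n$. Formal Laplace integration from one valley to another gives an *inner generator*
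$$\tilde I_c(n)=n\int e^{-n\int_c^xf}\,\tilde A(x,n)\,dx\ \in\ \mathbb C((n^{-1/(\kappa+1)})).\tag{1.1}$$
It corresponds to the difference of two determinations of the *nir*-transform of [ES].

**Ingress factor and outer generator.** Near $0$ write $F=x^{d_0}e^{-u(x)}$, with $|\operatorname{Im}u(0)|\le\pi$. Up to a constant, the ingress factor of [ES] is
$$\tilde G(n)=(2\pi n)^{d_0/2}\exp\Big(\frac{u(0)}2+\sum_{s\ge1}\frac{B_{s+1}}{(s+1)!}\frac{u^{(s)}(0)}{n^s}\Big),$$
where the $B_s$ are the Bernoulli numbers. The *outer generator* is
$$\tilde U(n)=\sum_{m\ge0}\ \prod_{1\le k\le m}F(k/n),$$
understood as follows.

- If $F(0)=0$, the sum converges in $\mathbb C[[1/n]]$.
- If $F(0)\ne0,1,\infty$, the $m$-th product is $F(0)^m\sum_rP_r(m)n^{-r}$ with polynomials $P_r$. We evaluate the rational functions $\sum_mP_r(m)z^m$ at $z=F(0)$.
- If $F(0)=1$, we sum by the Abel–Plana formula, which brings in fractional powers (§5.1).
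- If $F(0)=\infty$, we set $\tilde U=0$.

We denote by $\tilde G^\vdash,\tilde U^\vdash$ the same objects for $F^\vdash(x)=1/F(1-x)$.

**Critical values.** Let $\Omega$ be the additive group generated by the numbers $2\pi ia$, $a\in D$. For $c\in C$ let $\nu_c=\int_0^cf$, with the determination that vanishes at $c$. It is independent of the path modulo $\Omega$, and we fix one value.

### 1.2 The main theorem.

**Tame inputs.** Let $\rho(x)$ be the minimum of $1$ and of $|f(x)|$ over all determinations. It is comparable to $\min(1,|F(x)-1|)$. We call $F$ *tame* if the distance from $0$ to $x$ in the metric $\rho|dx|$ tends to infinity with $x$. This covers all polynomial $f$, and all rational or trigonometric $F$ that do not tend to $1$ at infinity (§7.1).

**Vocabulary.** A germ is *endlessly continuable* if, for each $L$, it continues along all broken lines of length $<L$ that avoid some finite set depending on $L$ (cf. [CNP]). Its singularities are *made of* certain series if, whenever such a line ends at a point $\omega$ of that set, the continuation equals
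$$\sum_im_i\,\check\phi_i(\omega-\nu)+(\text{holomorphic germ at }\omega),\qquad m_i\in\mathbb Z.$$
Here the sum is finite and the $\check\phi_i$ are determinations of the majors of those series. Minors $\hat\phi$ and majors $\check\phi$ are recalled in §2.1.

**Theorem 1.1 (Integral resurgence).** *Let $F$ be tame.*

*(i) The minor of every $\tilde I_c$ converges and is endlessly continuable. The singularities of $2\pi i\hat I_c$ over $\omega$ are made of the $\tilde I_{c'}$ with $\omega\in\nu_{c'}-\nu_c+\Omega$. The same holds for the family of products $\tilde G\tilde I_c$.*

*(ii) The minor of $\tilde U$ converges and is endlessly continuable. The singularities of $2\pi i\hat U$ over $\omega$ are made of the $\tilde G\tilde I_c$ with $\omega\in\nu_c+\Omega$.*

*(iii) Assume that $F$ has no pole on $]0,1[$. Put $\eta=\int_0^1f$ and $\Omega'=\Omega+2\pi i\mathbb Z$. Then $j(e^\nu)$ converges for $\operatorname{Re}\nu\ll0$ and is endlessly continuable. Its singularities over $\omega$ are made of*
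$$\tilde U\ \ (\omega\in\Omega'),\qquad \tilde G\,\tilde U^\vdash/\tilde G^\vdash\ \ (\omega\in\eta+\Omega'),\qquad \tilde G\tilde I_c\ \ (\omega\in\nu_c+\Omega').$$

No condition is placed on the growth order of $F$, on the number or multiplicities of the points of $C$ and $D$, or on the discreteness of $\Omega$. Tameness cannot be dropped (Example 7.2).

The closest earlier theorem, by Fantini and Wheeler [FW], treats the inner generators of one two-parameter family of trigonometric inputs. Part (ii) for the knot $4_1$ was a conjecture [G], [GGMW]. We do not prove Borel summability, nor closed formulas for the integers. A fuller comparison is in §8.1.

**Overview.** We shall

(i) reduce endless continuation to finitely many relations between sectorial functions, valid up to $O(e^{-R|n|})$ (§2);

(ii) build such functions as integrals of Gamma products along weighted chains (§3, §4.2);

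(iii) show that every cycle is an integer combination of thimbles (§4.4);

(iv) apply this to the three kinds of generators in turn (§4.5, §5, §6).

## 2 From sectorial functions to endless continuation.

### 2.1 Minors, majors, sectorial systems.

For $\tilde\phi=\sum a_sn^{-s}\in\mathbb C((n^{-1/p}))$ put
$$\hat\phi(\nu)=\sum a_s\frac{\nu^{s-1}}{\Gamma(s)},\qquad \check\phi(\xi)=\sum a_sM_s(\xi).$$
Here $M_s=\Gamma(1-s)\xi^{s-1}$, except that $M_s=-(-\xi)^{s-1}\log\xi/(s-1)!$ for $s=1,2,\dots$ Thus $M_s$ is $\int_{n_0}^\infty e^{-n\xi}n^{-s}dn$ up to an entire function, and
$$2\pi i\,\hat\phi(\nu)=\check\phi(e^{-\pi i}\nu)-\check\phi(e^{\pi i}\nu).\tag{2.1}$$

We write $\langle\omega\rangle_\theta=\operatorname{Re}(e^{i\theta}\omega)$. On a ray $\arg n=\theta$, the relation $\phi\equiv\chi\pmod R$ means that $\phi-\chi=O(|n|^Ne^{-R|n|})$ for some $N$.

A *sectorial system* consists of:

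- finitely many series $\tilde\phi_\alpha\in\mathbb C((n^{-1/p}))$, with *accuracies* $R_\alpha>0$;
- a subdivision of the circle $\mathbb R/2\pi p\mathbb Z$ of arguments of $n$ into finitely many closed arcs of length $<\pi$;
- for each arc, functions $\phi_\alpha\sim\tilde\phi_\alpha$, holomorphic for large $|n|$ in a slightly wider sector.

On the ray $\theta$ separating two arcs, taken in either order, we require finite relations
$$\phi^*_\alpha\equiv\phi_\alpha+\sum m\,e^{-n\omega}\phi_\beta\pmod{R_\alpha},\qquad m\in\mathbb Z,\quad\langle\omega\rangle_\theta>\max(0,R_\alpha-R_\beta).\tag{2.2}$$

Each term of the sum is an *arrow* $\alpha\to\beta$ with label $\omega$. Let $\mathcal E_k(\alpha)$ be the finite set of sums of labels along strings of at most $k$ arrows issuing from $\alpha$. The empty string gives $0$. Let $\delta>0$ be a lower bound for all the $\langle\omega\rangle_\theta$ in (2.2).

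### 2.2 The continuation lemma.

For each arc, $\mathcal L\phi_\alpha(\xi)=\int_{n_0}^\infty e^{-n\xi}\phi_\alpha(n)\,dn$ is holomorphic on the union of the half-planes $\langle\xi\rangle_\theta>0$, with $\theta$ in the arc. Moving $n_0$ adds an entire function.

**Lemma 2.1 (Continuation of majors).** *Let $\gamma$ be a broken line of length $L$ from $\xi_0$ to $\xi_1$, with $P=\langle\xi_0\rangle_\theta>0$ for some $\theta$ in the arc. Assume that $L<P+\min(R_\alpha,k\delta)$, and that $\gamma$ avoids $-\mathcal E_k(\alpha)$ except perhaps at its end.*

*Then $\mathcal L\phi_\alpha$ continues along $\gamma$. Near $\xi_1$ it is a holomorphic germ plus an integer combination of functions $\mathcal L\phi_\beta(\xi-\xi_1)$, coming from strings from $\alpha$ to $\beta$ with sum $-\xi_1$. If $\xi_1=0$, the empty string contributes one term, with coefficient $1$.*

*Proof.* For $k=0$ the line stays in the initial half-plane. Let $k\ge1$ and parametrise $\gamma$ by arc length $t$.

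First turn $\theta$, by less than $\pi/2$, to $-\arg\xi_0$. From then on keep $\theta=-\arg\gamma(t)$. For $t<L$ the number $P(t)=\langle\gamma(t)\rangle_\theta$ stays positive and at least $P-t$. Moreover $\theta$ changes arc only finitely many times.

While $\theta$ stays in one arc, the corresponding $\mathcal L\phi_\alpha$ is holomorphic at $\gamma(t)$. At a change of arc, (2.2) expresses the old function through the new ones:
$$\mathcal L\phi^*_\alpha(\xi)=\mathcal L\phi_\alpha(\xi)+\sum m\,\mathcal L\phi_\beta(\xi+\omega)+r(\xi).$$
The remainder $r$ is holomorphic for $\langle\xi\rangle_\theta>-R_\alpha$. This half-plane contains the rest of $\gamma$, since $L-t<P(t)+R_\alpha$. The induction hypothesis applies to each term of the sum along the rest of $\gamma+\omega$, because
$$L-t<P(t)+\langle\omega\rangle_\theta+\min(R_\beta,(k-1)\delta).$$
The first term is carried on to the next change of arc, and finally to $\xi_1$, where it is holomorphic unless $\xi_1=0$. ∎

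**Lemma 2.2 (Continuation of minors).** *The major $\check\phi_\alpha$ converges and differs from $\mathcal L\phi_\alpha$ by a holomorphic germ. The minor $\hat\phi_\alpha$ continues along all broken lines of length $<R_\alpha$ that avoid a finite set.*

*The singularities of $2\pi i\hat\phi_\alpha$ over $\omega$ are made of the $\tilde\phi_\beta$ reached from $\alpha$ by non-empty strings with sum $\omega$ and, if $\omega=0$, of differences of determinations of $\tilde\phi_\alpha$.*

*Proof.* By (2.2), the functions $\mathcal L\phi_\alpha$ of adjacent arcs differ by germs holomorphic at $0$. So $\mathcal L\phi_\alpha$ continues around $0$ with polynomial growth, and after $p$ turns it has increased by a holomorphic germ. It is therefore of the form $h_1(\xi^{1/p})+h_2(\xi)\log\xi$, with $h_1$ meromorphic and $h_2$ holomorphic.

For each $N$, the function $\mathcal L\phi_\alpha-\sum_{s<N+2}a_sM_s$ is of class $C^N$ up to $\xi=0$ in a sector. This identifies the singular part with $\check\phi_\alpha$.

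By (2.1), $2\pi i\hat\phi_\alpha$ is the difference of two continuations of $\mathcal L\phi_\alpha$. Each follows an arbitrarily short detour around $0$ and then the given line, with $\xi=-\nu$. Apply Lemma 2.1 to both. ∎

## 3 Gamma products and their heights.

### 3.1 Localisation.

Surround the points of $C\cup D\cup\{0,1\}$ by disjoint closed *little discs*, whose radii add up to at most $1/4$. Take them so small that $|\log|F||\ge1$ on those centred in $D$.

Let $\operatorname{dist}$ be the pseudo-distance defined by the density equal to $\rho/2$ outside the little discs and to $0$ inside. Replacing the parts of a path inside the discs by chords shows that the $\rho$-distance is at most $2\operatorname{dist}+1/2$. Hence $\operatorname{dist}(0,x)\to\infty$ with $x$. Also $\operatorname{dist}(x,y)\le|x-y|/2$.

Fix a large number $\Lambda$. Choose a disc $X=\{|x|<M\}$ that contains $\{\operatorname{dist}(0,x)\le\Lambda+1\}$ and whose boundary meets no little disc. All paths will lie in $X$.

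We work near a fixed direction $\theta=\arg n$ and write all formulas for $\theta=0$. In general, $\operatorname{Re}$, $\operatorname{Im}$, $\arg$, "horizontal", "left" and "right" are to be understood after multiplication by $e^{i\theta}$.

### 3.2 Monomials.

On $|x|\le M+\Lambda+1$ write $F=e^{-w}\prod_a(x-a)^{d_a}$, with a finite product and $w$ holomorphic. Let $w^*$ be a primitive of $w$.

**The holomorphic factor.** For $\theta_0$ within $\pi/3$ of $\theta$, take the truncated Nörlund integral
$$W(x,n)=\frac{\pi n^2}{2i}\int_{-i\Lambda e^{-i\theta_0}}^{i\Lambda e^{-i\theta_0}}\frac{w^*(x+y)}{\cos^2\pi ny}\,dy.$$
Uniformly on $X$,
$$W\sim nw^*+\sum_{r\ge1}\beta_rn^{-r}w^{(r)},\qquad W\big(x+\tfrac1{2n}\big)-W\big(x-\tfrac1{2n}\big)\equiv w(x)\pmod{\pi\Lambda}.$$
The first formula follows from $\int_{\mathbb R}e^{ist}\,\frac{\pi\,dt}{2\cosh^2\pi t}=s\beta(s)$. The second is the residue at the double pole of $\sin^{-2}\pi ny$.

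Changing $\theta_0$ does not alter $W$ modulo $\pi\Lambda$. This relative error is below every accuracy used later, so when comparing two constructions we give them the same $W$.

**Zeros and poles.** Put
$$\Gamma_+(y)=\frac{n^{-ny}\,\Gamma(\frac12+ny)}{\sqrt{2\pi}},\qquad \Gamma_-(y)=(1+e^{2\pi iny})\,\Gamma_+(y)=\frac{\sqrt{2\pi}\,n^{-ny}e^{\pi iny}}{\Gamma(\frac12-ny)}.\tag{3.1}$$
Both satisfy $\Gamma_\pm(y+\frac1{2n})=y\,\Gamma_\pm(y-\frac1{2n})$.

By Stirling's formula, for $|\arg(\pm ny)|\le3\pi/4$ the function $\Gamma_\pm(y)$ is a determination of $e^{n(y\log y-y)}$ times a factor bounded above and below, down to $y=0$. For $y\ne0$ this factor has the expansion $\exp\sum_{r\geq1}\beta_rn^{-r}\partial_y^r\log y$.

**Monomials and phases.** An *exponential* is a function $e^{-n\ell(x)}$ with $\ell(x)\in2\pi i\mathbb Z\,x+\Omega$. A *monomial* is a product
$$\psi=e^{-n\ell}\,e^{-W}\prod_a\Gamma_{\sigma_a}(x-a)^{d_a},\qquad\sigma_a=\pm.$$
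Changing the determination of $\log n$ merely permutes the monomials. All of them satisfy
$$\psi\big(x+\tfrac1{2n}\big)=F(x)\,\psi\big(x-\tfrac1{2n}\big)\,(1+\varepsilon),\qquad\varepsilon\equiv0\pmod{\pi\Lambda}.\tag{3.2}$$

We call $\psi$ *admissible at $x$* if $|\arg(\sigma_a(x-a))|<3\pi/4$ for all $a\ne x$, and $\sigma_ad_a<0$ if $a=x$. The last condition selects the factor that is entire. Admissible signs exist at every point.

A *phase* is a germ at $x\notin D$ of the form $S=\int_0^xf+\ell$, with any determination of $f$. For a suitable constant in $w^*$, a monomial admissible at $x\notin D$ satisfies $\psi\sim e^{-nS}\tilde A$ near $x$, for some phase $S$. For fixed admissible signs, $\psi\mapsto S$ is a bijection. Phases have limits at the points of $D$.

Both signs $\sigma_a$ are admissible only if $|\operatorname{Im}(x-a)|>|x-a|/\sqrt2$. So by (3.1), two monomials admissible at $x$ with the same phase have as quotient a product of factors
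$$(1+e_a)^{\pm d_a},\qquad e_a=e^{\pm2\pi in(x-a)},\qquad|e_a|\le e^{-4|n|\,|x-a|}.\tag{3.3}$$

### 3.3 Heights.

The *valuation* of $e^{-n\ell}$ at $x$ is $\operatorname{Re}\ell(x)$. Let $\mathcal A_x$ be the ring of quotients $r_1/(1+r_2)$, where $r_1,r_2$ are finite integer combinations of exponentials, and those in $r_2$ have positive valuation.

Exponentials are linearly independent. So each $r\in\mathcal A_x$ has a unique expansion in exponentials, with integer coefficients and finitely many terms below any given valuation. Let $\operatorname{val}_xr$ be the least valuation that occurs. It is additive on products, since the group ring of a torsion-free abelian group has no zero divisors. Both $\mathcal A_x$ and $\operatorname{val}_x$ depend only on $\operatorname{Im}x$.

A function $\varphi(x,n)$ is *regular at $x$* if $\varphi=r\psi$, with $r\in\mathcal A_x$ and $\psi$ admissible at $x$. Its *height* is
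$$H(\varphi,x)=\operatorname{val}_xr+\operatorname{Re}S(x).$$
By (3.3), neither notion depends on the choice of $\psi$. The height of a sum is at least the smallest of the heights.

**Lemma 3.1 (Behaviour of heights).**

*(i) Regularity is an open condition on $(x,\theta)$, and $H$ is continuous. Locally uniformly, and for large $n$, a regular $\varphi$ is holomorphic and $O(e^{-|n|H})$.*

*(ii) Let $\varphi$ be regular at $x$. Suppose that the horizontal segment $[x,x+s]$ goes to the right and contains no pole of $F$, or goes to the left and contains no zero. Then $\varphi$ is regular along it, and*
$$H(\varphi,x+s)=H(\varphi,x)-\int_0^s\log|F(x+t)|\,dt.$$

*Proof.* Away from $D$, (i) is clear. At $a\in D$, with $\sigma d_a<0$, formula (3.1) gives
$$\Gamma_\sigma(x-a)^{d_a}=(1+e^{2\pi in(x-a)})^{|d_a|}\,\Gamma_{-\sigma}(x-a)^{d_a}.\tag{3.4}$$
The multiplier is a polynomial in exponentials, of valuation $0$ at $a$. At each nearby point one of the signs $\pm\sigma$ is admissible. This proves (i).

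Along a horizontal line, $\mathcal A_x$ is constant. So the set of regular functions is locally constant away from $D$. At a zero of $F$ this set is the same as just to the left, and by (i) it is contained in the set just to the right. At a pole the sides are exchanged. Finally, $\operatorname{Re}S'=-\log|F|$ for every phase. ∎

## 4 Inner generators.

### 4.1 Some heuristics.

One would like to integrate a monomial along paths of steepest descent. But a monomial has no global phase: on passing above or below a point of $D$ it splits into several, and the path must split with it.

Two facts keep this branching finite. Away from $D$, the new branches start higher than the old one by a definite amount, by (3.3). Near $D$, a single horizontal translation raises all branches at once, by Lemma 3.1. We shall therefore raise a cycle by small steps, and within each step ordinary Morse theory will apply.

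### 4.2 Chains and floors.

A *chain* is a finite sum $Z=\sum\varphi_i[x_i,y_i]$ of oriented segments in $X$, each with a weight regular along it. We allow subdividing, reversing, and collecting terms. The *boundary* and the *period* of $Z$ are
$$\partial Z=\sum\varphi_i\,([y_i]-[x_i]),\qquad\int Z=\sum n\int_{x_i}^{y_i}\varphi_i\,dx.$$
Chains with the same boundary and the same period for large $n$ are *equivalent*.

A chain, or a sum of weighted points, is *above* a function $\mu$ if every weight has height $>\mu(x)$ at every point $x$ of its support. An *$R$-cycle* is a chain whose boundary is above the constant $R$. A chain above $R$ is *negligible*: removing it from an $R$-cycle leaves an $R$-cycle with the same period modulo $R$.

A *floor for $R$* is a real function $\mu$ such that
$$|\mu(x)-\mu(y)|\le\operatorname{dist}(x,y),\qquad\mu(x)\ge R-\Lambda+\operatorname{dist}(0,x).\tag{4.1}$$
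It is constant on each little disc, and $\{\mu\le R+1\}$ is a compact subset of $X$.

**The surface of phases.** The phases form a covering $\Sigma$ of $\mathbb C\setminus D$. On it we put $h=\operatorname{Re}S-\mu$. Along a gradient line of $\operatorname{Re}S$, the function $\operatorname{Im}S$ is constant, and $d\operatorname{Re}S=|S'||dx|\ge\rho|dx|$. Therefore
$$dh\ge\tfrac12|S'||dx|,\qquad\text{and}\quad dh\ge|dx|\ \text{ over the little discs of }D.\tag{4.2}$$

A *saddle* $\mathfrak s\in\Sigma$ is a zero of $S'$. It lies over some $c\in C$, its value $S(\mathfrak s)$ belongs to $\nu_c+\Omega$, and $S=S(\mathfrak s)+z^{\kappa+1}$ in a local coordinate. Its *box* is the neighbourhood
$$N_{\mathfrak s}=\{|\operatorname{Re}z^{\kappa+1}|<\delta_1,\ |\operatorname{Im}z^{\kappa+1}|<\delta_1\}.$$
Fix $\delta_1$ so that the boxes of the saddles over $X$ lie over little discs. This is possible because $S-S(\mathfrak s)$ depends only on $c$.

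Also fix $\epsilon\le1/16$ such that the discs of radius $4\epsilon$ about the points of $D\cap X$ lie in little discs, and the other points of $D$ are farther than $\epsilon$ from $X$. Distances to $D$ are always Euclidean.

**Lemma 4.1 (Tails).** *Let $\mu$ be a floor for $R$, and let $\varphi[x]$ be above $\mu$. There is a chain above $\mu$ whose boundary is $-\varphi[x]$ plus terms above $R$.*

*Proof.* Put $\delta_0=\min(\epsilon/4,\delta_1/2)$. It is enough to trade any weighted point of height $\le R$ for finitely many others, each of which either is above $R$ or has $H-\mu$ larger by $\delta_0$. By (4.1), this process stops.

If $x$ is within $\epsilon$ of $D$, move it horizontally by $\epsilon$, to the right near a zero and to the left near a pole, and use Lemma 3.1.

Otherwise write $\varphi$ as a finite integer combination of admissible monomials, none lower than $\varphi$, plus a remainder above $R$. For each monomial, follow the gradient line of its phase until $h$ has grown by $\delta_0$. If the line meets a saddle, leave it by any valley. By (4.2) the line stays in $X$ and farther than $\epsilon/2$ from $D$.

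Approximate the line by short segments, each weighted by an admissible monomial with the continued phase. By (3.3), the boundary terms at the intermediate vertices are raised by at least $2\epsilon$. ∎

### 4.3 Thimbles.

Let $c\in C$ be such that $R_c:=\Lambda-\operatorname{dist}(0,c)$ is positive. There are finitely many such points. Put $\mu_c=\operatorname{Re}\nu_c+\operatorname{dist}(c,\cdot)$, which is a floor for $\operatorname{Re}\nu_c+R_c$.

A *thimble* at $c$ is an $(\operatorname{Re}\nu_c+R_c)$-cycle
$$T=\psi\,[x_1,c]+\psi\,[c,x_2]+T'$$
with the following properties.

- The two legs lie in the little disc and point into different valleys.
- The monomial $\psi$ is admissible on the legs. Its phase has a saddle at $c$ with value $\nu_c$.
- On the legs, $\operatorname{Re}(S-\nu_c)\ge\mathrm{const}\,|x-c|^{\kappa+1}$ with a positive constant.
- The tail $T'$ is above $\mu_c$.

By Lemma 4.1 there are thimbles for all pairs of valleys. By Lemma 3.1, a thimble for one direction is also a thimble for all nearby directions. In the resulting sector, Laplace's method gives
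$$I_c:=e^{n\nu_c}\int T\ \sim\ \tilde I_c.$$
The pair of valleys is left implicit in the notation.

### 4.4 Decomposition of cycles.

**Proposition 4.1 (Thimbles generate).** *Fix a direction, and one thimble for each $c$ with $R_c>0$ and each ordered pair of valleys. Let $Z$ be an $R$-cycle above a floor $\mu$ for $R$. Then*
$$\int Z\equiv\sum m\,e^{-n\omega}I_c\pmod R,$$
*where the sum is finite, $m\in\mathbb Z$, $\omega\in\nu_c+\Omega$ and $\mu(c)<\operatorname{Re}\omega\le R$.*

*Proof.* Choose $\delta<\min(\epsilon/4,\delta_1/2)$ so small that, for each of the given thimbles:

- the tail is above $\mu_c+\delta$;
- each leg rises by more than $\delta$ within the box, and stays above that level afterwards.

This $\delta$ does not depend on $Z$ or $\mu$. We show that, up to equivalence and negligible chains, $Z$ is a combination of thimbles of the stated kind plus an $R$-cycle above $\mu+\delta$. After finitely many repetitions the floor exceeds $R$, and the proposition follows.

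**Step 1: clearing the zeros and poles.** Cut $Z$ into segments shorter than $\epsilon$. For each $a\in D\cap X$, take the segments that meet the disc $|x-a|\le2\epsilon$. Translate them by $\epsilon$, to the right if $a$ is a zero and to the left if it is a pole, and add the horizontal segments joining old and new ends.

By Lemma 3.1 and Cauchy's theorem, the new chain is equivalent to $Z$ and above $\mu$. The translated segments are above $\mu+\epsilon$.

At a vertex with $|x-a|\le2\epsilon$, all adjacent segments have been moved. So the joining segment carries, up to sign, the weight of $\partial Z$ at that vertex, and it is negligible. The other joining segments do not reach the disc $|x-a|\le\epsilon$. We may thus assume that $Z$ is above $\mu+\delta$ within $\epsilon$ of $D$.

**Step 2: passing to the surface of phases.** Subdivide the rest of $Z$ finely and expand its weights. By compactness we obtain $Z=Z_0+Z_1$, where $Z_1$ is above $\mu+\delta$ and $Z_0$ is an integer combination of segments weighted by admissible monomials. These segments are above $\mu$ and at distance at least $\epsilon$ from $D$.

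Replacing each monomial by its phase turns $Z_0$ into an ordinary integral chain $\bar Z_0$ on $\Sigma$, its *shadow*. Let $\Sigma^+$ be the open part of $\Sigma$ where $h>0$, $x\in X$, and $x$ is farther than $\epsilon/2$ from $D$. Put
$$Y=\Sigma^+\cap\{\operatorname{Re}S>\min(R,\mu+\delta)\}.$$
Over $\Sigma^+$, by (3.3), the difference of two admissible monomials with the same phase has height greater than $\mu+2\epsilon$. Hence:

> (∗) An integer combination of monomials admissible at $x$, with phases in $\Sigma^+$, has height $>\min(R,\mu(x)+\delta)$ if and only if its shadow is carried by $Y$.

Applied to $\partial Z_0=\partial Z-\partial Z_1$, this shows that $\bar Z_0$ is a relative cycle of the pair $(\Sigma^+,Y)$.

**Step 3: Morse theory.** Move $\bar Z_0$ by the flow
$$\dot x=\chi\,\frac{\overline{S'}}{1+|S'|}.$$
Here $\chi\in[0,1]$ is a Lipschitz function of $\operatorname{Re}S-\min(R,\mu+\delta)$, equal to $1$ where this quantity is $\le0$ and to $0$ where it is $\ge\delta$.

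Both $h$ and $\operatorname{Re}S$ increase along the flow. Moving points satisfy $0<h<2\delta$ and $\mu<R+1$. By (4.2), the trajectories issuing from $\bar Z_0$ therefore stay in $\Sigma^+$, over a compact subset of $X\setminus D$. They exist for all time, and they never leave $Y$ once they have entered it.

Call a saddle *active* if it lies in $\Sigma^+\setminus Y$. A trajectory can leave a box only through the side $\operatorname{Re}z^{\kappa+1}=\delta_1$. For an active saddle, that side lies in $Y$. So no trajectory leaves the open set
$$\mathcal N=Y\cup\bigcup_{\mathfrak s\text{ active}}(N_{\mathfrak s}\cap\Sigma^+).$$

Every trajectory enters $\mathcal N$. Indeed, suppose that one never enters $Y$. Then $h\le\delta$ along it, so (4.2) forces $|S'|$ to become arbitrarily small. Hence it reaches a point of some box with $|z^{\kappa+1}|<\delta$. Leaving that box would raise $h$ by more than $\delta$. So the trajectory stays there and converges to the saddle, which is therefore active.

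By compactness, all of $\bar Z_0$ lies in $\mathcal N$ after a finite time. The boxes are disjoint. For an active saddle, $N_{\mathfrak s}\cap\Sigma^+$ is star-shaped in $z$. Its intersection with $Y$ is given by $\operatorname{Re}z^{\kappa+1}>y$ for some $y\in[0,\delta[$, and so has one component in each valley. Consequently the class of $\bar Z_0$ in $H_1(\Sigma^+,Y)$ is a finite integer combination of arcs joining two valleys through active saddles.

If $\omega$ is the value of such a saddle, the arc is represented by the shadow of the legs of $e^{-n(\omega-\nu_c)}T$, for one of the given thimbles $T$. Being active means that $\mu(c)<\operatorname{Re}\omega\le\min(R,\mu(c)+\delta)$. By (4.1), this gives
$$R_c>0,\qquad\operatorname{Re}\omega+R_c>R.$$
So $T$ is indeed available, and $e^{-n(\omega-\nu_c)}T$ is an $R$-cycle. Its tail is above $\mu+\delta$.

**Step 4: returning to functions.** Let $Z_2$ be the combination of legs just found. Since $\Sigma^+$ and $Y$ are open, we may use polygonal chains. Thus $\bar Z_0-\bar Z_2-\partial B$ is carried by $Y$, for some 2-chain $B$ made of small triangles in $\Sigma^+$.

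Weight the boundary of each triangle by a monomial that is admissible on the triangle and has the right phase. The sum $Z_3$ has zero boundary and, by Cauchy's theorem, zero period.

The shadow of $Z_0-Z_2-Z_3$ is carried by $Y$. Collect terms, apply (∗) and subdivide: each segment of this chain is then negligible or above $\mu+\delta$. It remains to complete the legs in $Z_2$ to thimbles, at the cost of tails above $\mu+\delta$. ∎

### 4.5 From inner to inner.

Let $T,T^*$ be two thimbles for the same direction, the same point $c$ and the same valleys. Shorten their legs, transferring the outer parts to the tails.

By (3.3), $\psi^*-\psi$ is above $\mu_c$ near $c$. By Cauchy's theorem, the difference of two short legs in the same valley is equivalent to the segment joining their ends, which is above $\mu_c$. So $T^*-T$ is equivalent to a cycle above $\mu_c$, and Proposition 4.1 gives
$$I_c^*\equiv I_c+\sum m\,e^{-n\omega}I_{c'}\pmod{R_c},\qquad\omega\in\nu_{c'}-\nu_c+\Omega,\quad\operatorname{Re}\omega>\operatorname{dist}(c,c').\tag{4.3}$$
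Since $\operatorname{dist}(c,c')\ge\max(0,R_c-R_{c'})$, this is a relation of type (2.2).

Let $p$ be an even multiple of all the numbers $\kappa+1$ that occur in $X$. For each direction in $\mathbb R/2\pi p\mathbb Z$, choose $W$ and a full set of thimbles. These choices remain valid on an open arc, and finitely many such arcs cover the circle. We obtain a sectorial system with accuracies $R_c$.

As $\Lambda$ is arbitrary, Lemma 2.2 proves Theorem 1.1(i) for the $\tilde I_c$. The products $\tilde G\tilde I_c$ are treated in §5.2.

## 5 Outer generators.

### 5.1 Tripods.

An *initial monomial* is a monomial $\psi=\Gamma_+(x)^{d_0}\psi^\flat$ whose signs for $a\ne0$ are admissible at $0$, with $\ell$ chosen so that, near $0$,
$$\psi^\flat\sim\exp\Big(-n\int_0^xu-\sum_{r\ge1}\beta_rn^{-r}u^{(r)}\Big).$$
Since $\Gamma_+(\frac1{2n})=(2\pi n)^{-1/2}$ and $e^{\tau/2}\beta(\tau)=1/(1-e^{-\tau})$, we have
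$$g:=\psi\big(\tfrac1{2n}\big)\sim1/\tilde G.$$

Put $E=e^{2\pi inx}$ and $K=E/(1+E)$. The kernel $nK$ has residue $1/(2\pi i)$ at each point $(m+\frac12)/n$. For $\operatorname{Im}x\ne0$, $K$ belongs to $\mathcal A_x$.

Assume $F(0)\ne\infty$. A *tripod* is a formal sum
$$\mathcal T(\psi)=K\psi\,[x_+,0]+(K-1)\psi\,[0,x_-]+\psi\,[0,x_0],\qquad\pm\operatorname{Im}x_\pm>0,$$
with short legs in the little disc, subject to two conditions.

- The height is at least a positive multiple of $|x|$ on the first two legs, and of $|x|^{\kappa+1}$ on the third. Here $\kappa=0$ unless $F(0)=1$.
- If $F(0)=0$, all three legs point into the half-plane $\operatorname{Re}x>0$.

Tripods exist. If $F(0)=0$, then $\operatorname{Re}S=d_0\operatorname{Re}x\cdot\log(1/|x|)+O(|x|)$, so any short legs in that half-plane will do. Otherwise take $x_\pm$ on the imaginary axis, which works because $|\operatorname{Im}u(0)|\le\pi$, and take $x_0$ in a direction where $\operatorname{Re}S$ grows. If $F(0)=1$, this means choosing a valley, which we follow continuously as $\theta$ varies. The conditions are open in $\theta$.

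The weights of a tripod are not regular at $0$. Nevertheless it has a period, and a boundary carried by its three outer ends. Attach tails there by Lemma 4.1, with floor $\operatorname{dist}(0,\cdot)$ and $R=\Lambda-1$. Call the total period $O$, and put $U=O/g$.

**Lemma 5.1 (Expansion of a tripod).** $U\sim\tilde U$.

*Proof.* The tails are exponentially small. Translating the tripod by $1/n$ crosses one pole of the periodic kernel. So, for $\chi=\psi$ and its translates, and up to exponentially small terms from the outer ends,
$$\int\mathcal T(\chi)-\int\mathcal T\big(\chi(\cdot+\tfrac1n)\big)=\chi\big(\tfrac1{2n}\big).\tag{5.1}$$

If $F(0)=0$, apply this $k$ times. By (3.2), the residues divided by $g$ give the first $k$ terms of $\tilde U$. Moreover $\psi(x+k/n)=O\big((|x|+|n|^{-1})^k\big)\psi(x)$, and the weights decay exponentially in $|nx|$ along the legs. So the remaining integral is $O(|n|^{-k})$, and $k$ is arbitrary.

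If $F(0)\ne0$, put $x=(t+\frac12)/n$. Then $\psi/g\sim e^{-u(0)t}\sum P_r(t)n^{-r}$. The polynomials $P_r$ are those of §1.1, as (3.2) shows for $t\in\mathbb N$.

If also $F(0)\ne1$, Laplace's method gives $U\sim\sum\lambda(P_r)n^{-r}$ for a linear form $\lambda$ on polynomials. The residue argument of (5.1) gives
$$\lambda(P)-F(0)\,\lambda\big(P(\cdot+1)\big)=P(0).$$
This identity determines $\lambda$, and the rational summation of §1.1 satisfies it.

If $F(0)=1$, the first two legs give the Abel–Plana integrals of the $P_r$ in the variable $t$, hence a series in $\mathbb C[[1/n]]$ independent of all choices. The third leg gives $\tilde G$ times the integral (1.1), taken from $0$ into the chosen valley. Their sum is by definition $\tilde U$. ∎

In the last case, two determinations of $\tilde U$ differ by a series $\tilde G\tilde I_0$. In the other cases $\tilde U$ is unramified.

### 5.2 From outer to inner.

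Consider two such constructions, valid in the same direction, and write $\psi^*=b\psi$. By (3.3), $b\in\mathcal A_0$ and $\operatorname{val}_0(b-1)>0$. The only exception is that, for $d_0\ne0$, a change of $\log n$ by $2\pi ip$ may multiply $b$ by an even power of $E$.

Let $b^\circ$ be the function of $n$ obtained by setting $E=-1$ in $b$. Then
$$g^*=b^\circ g,\qquad\operatorname{val}(b^\circ-1)>0.\tag{5.2}$$
The numerator of $b-b^\circ$ is a Laurent polynomial in $E$ that vanishes at $E=-1$. Dividing it by $1+E$ only takes integer combinations of its coefficients. Hence
$$K(b-b^\circ)\in\mathcal A_0,\tag{5.3}$$
with valuation $\ge0$ at $0$, and $>0$ if $d_0=0$.

Put $\chi=(b-b^\circ)\psi$. By Cauchy's theorem, $\mathcal T^*(\psi^*)-b^\circ\mathcal T(\psi)$ has the same boundary and period as the chain
$$K\chi\,[x_+^*,x_-^*]+\chi\,[x_-^*,x_0^*]+b^\circ\Big(K\psi\,[x_+^*,x_+]+(K-1)\psi\,[x_-,x_-^*]+\psi\,[x_0,x_0^*]\Big).$$

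Once all legs are shortened by a small common factor, this chain is above $0$:

- If $F(0)=0$, all five segments lie in a closed subsector of $\operatorname{Re}x>0$, where the logarithmic term of $\operatorname{Re}S$ dominates.
- Otherwise the first two segments are above $0$ by (5.3). Each of the last three lies in a convex cone where the leading term of its height is positive.

So $O^*-b^\circ O$ is the period of a $(\Lambda-1)$-cycle above $\operatorname{dist}(0,\cdot)$. By Proposition 4.1,
$$O^*\equiv b^\circ O+\sum m\,e^{-n\omega}I_c\pmod{\Lambda-1},\qquad\omega\in\nu_c+\Omega,\quad\operatorname{Re}\omega>\operatorname{dist}(0,c).\tag{5.4}$$

Divide (5.4) and (4.3) by $g^*=b^\circ g$, and expand $1/b^\circ$. The functions $U$, with accuracy $\Lambda-1$, and $I_c/g$, with accuracy $R_c$, then satisfy (2.2). No arrow ends at $U$, because $b^\circ$ cancels. If $F(0)=\infty$, we use only (5.2) and (4.3).

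As in §4.5, compactness yields a sectorial system. Lemma 2.2 now proves Theorem 1.1(ii) and the rest of (i).

## 6 The original generator.

### 6.1 The Taylor coefficients as periods.

Sections 3–5 hold unchanged with $\Omega'$ in place of $\Omega$. We make this replacement, and compute $\eta$ along $[0,1]$.

The reflection $x\mapsto1-x$ exchanges $F$ and $F^\vdash$, and $\Gamma_-(-y)=e^{-\pi iny}/\Gamma_+(y)$. So §5 has a mirror image at $x=1$. It uses the kernel $K_1(x)=K(x-1)$, the floor $\operatorname{Re}\eta+\operatorname{dist}(1,\cdot)$, and a monomial $\psi_1$ with $S(1)=\eta$ that is admissible just to the left of $1$. Write its total period as $e^{-n\eta}O_1$. Then $O_1\sim\tilde U^\vdash/\tilde G^\vdash$.

By the analogue of (5.4), we may add $O_1/g$ to the sectorial system, with accuracy $\Lambda-1$. We set $O=0$ if $F(0)=\infty$, and $O_1=0$ if $F(1)=0$.

Put $h_0=2+\int_0^1|\log|F||\,dx$. This number does not depend on $\Lambda$.

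**Lemma 6.1 (Expansion of $J$ to any exponential order).** *For large integers $n$,*
$$J(n)\equiv\sum m\,e^{-n\omega}\phi_\alpha(n)\pmod{\Lambda-h_0}.$$
*The sum is finite and $m\in\mathbb Z$. The $\phi_\alpha$ are the functions $U$, $O_1/g$, $I_c/g$ of an arc containing $\theta=0$, with $\omega$ in $\Omega'$, $\eta+\Omega'$, $\nu_c+\Omega'$ respectively. Moreover*
$$\operatorname{Re}\omega\ge-h_0,\qquad\operatorname{Re}\omega+R_\alpha\ge\Lambda-h_0.$$

*Proof.* Take $\theta=0$. By Lemma 3.1, the initial monomial $\psi$ is regular along $]0,1[$, with height $-\int_0^x\log|F|$. Near $1$ we have $\psi=b\psi_1$, where $b\in\mathcal A_1$ has valuation $0$.

Let $\gamma$ be a thin, positively oriented polygon around $]0,1[$. It passes through $0$ and $1$ along the upper and lower legs of the shortened tripods, or vertically where there is no tripod. By (3.2) and the residue theorem,
$$g\,J(n)\equiv n\oint_\gamma K\psi\,dx\pmod{\Lambda-h_0}.$$
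For integral $n$ we have $K=K_1$, and we use $K_1$ on the right half of $\gamma$. Three adjustments turn this contour into a cycle.

*At $0$.* The two sides of $\gamma$ adjacent to $0$ give $\mathcal T(\psi)-\psi[x_-,x_0]$. If instead $F(0)=\infty$, then (3.4) cancels the denominator of $K$. In that case we move $\gamma$ to the left of $0$, where $K\psi$ is regular.

*At $1$.* Let $b^\circ$ be the value of $b$ at $e^{2\pi in(x-1)}=-1$, and write
$$K_1\psi=b^\circ K_1\psi_1+K_1(b-b^\circ)\psi_1.$$
The first term is treated as at $0$. As in (5.3), $K_1(b-b^\circ)$ lies in $\mathcal A_1$, with valuation $\ge0$. So the second term can be integrated along a chord. If $F(1)=0$, we simply move $\gamma$ to the right of $1$.

*At the two points where the kernel changes.* The boundary there has weights
$$\pm(K-K_1)\psi=\pm(e^{2\pi in}-1)\,(1-K)K_1\psi.$$
Attach $\pm(e^{2\pi in}-1)$ times a tail for $(1-K)K_1\psi$. These added chains have zero period when $n$ is an integer.

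After subtracting the two tripods and their tails, we are left with
$$g\,J(n)\equiv O+b^\circ e^{-n\eta}O_1+\int Z\pmod{\Lambda-h_0},$$
where $Z$ is a $(\Lambda-h_0)$-cycle above the floor $\operatorname{dist}(0,\cdot)-h_0$. Apply Proposition 4.1 and expand $b^\circ$. ∎

### 6.2 From original to outer and inner.

We now prove Theorem 1.1(iii). Put $\zeta=e^{-\xi}$, and start from a point $\xi_0$ with $\operatorname{Re}\xi_0>h_0$, where $j$ converges by Lemma 6.1. Consider broken lines of length $<\Lambda$.

The error in Lemma 6.1 contributes to $j$ a function holomorphic for $\operatorname{Re}\xi>h_0-\Lambda$, hence along all these lines.

For the other terms, take a large half-integer $n_0$ and a small angle $\vartheta>0$. The residue theorem gives
$$\sum_{n>n_0}\phi_\alpha(n)e^{-n\xi}=\sum_{|k|\le N}\mathcal L\phi_\alpha(\xi+2\pi ik)+\sum_\pm\int_{n_0}^{e^{\pm i\vartheta}\infty}\frac{\phi_\alpha(n)\,e^{-n\xi\pm2\pi i(N+1)n}}{1-e^{\pm2\pi in}}\,dn.$$
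The last two integrals are holomorphic for $|\xi|<2\pi(N+1)\sin\vartheta$, hence on any prescribed disc when $N$ is large.

There remain finitely many functions $\mathcal L\phi_\alpha(\xi+\omega+2\pi ik)$. For each of them, $P=\operatorname{Re}(\xi_0+\omega)$ satisfies $P>0$ and $P+R_\alpha>\Lambda$. Lemma 2.1 gives their continuation and their singularities, and Lemma 2.2 identifies these with the formal majors. Since $\Lambda$ is arbitrary, Theorem 1.1 is proved. ∎

## 7 Examples. Application to the knot $4_1$.

### 7.1 Tame inputs.

**Lemma 7.1 (Four classes of tame inputs).** *The following non-constant functions are tame, $Q$ being rational:*

*(i) $Q(x)$, unless $Q(x)=1+O(x^{-2})$ at infinity;*

*(ii) $Q(e^{2\pi ix})$, if $Q(0)\ne1$ and $Q(\infty)\ne1$;*

*(iii) $Q(x)e^{-P(x)}$, with $P$ a non-constant polynomial;*

*(iv) all elliptic functions.*

*Proof.* In case (i), $\rho\ge\mathrm{const}/|x|$ at infinity.

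In the other cases, outside a compact set, $\rho$ is bounded below except on discs of bounded radii whose doubles are disjoint. For (ii) and (iv) this follows from periodicity. For (iii) it holds because $|f'|$ is bounded below at infinity and $f$ is asymptotically affine at the scale $1/|f'|$.

A path crossing such a disc spends in the surrounding annulus a length at least equal to the radius. So the $\rho$-distance grows at least linearly. ∎

**Example 7.1: $F(x)=x$.** Here $C=\{1\}$, the critical value is $1$, and $\tilde G\tilde I_1=\pm2\pi in$. Also $\tilde U=\sum m!\,n^{-m}$, so that $2\pi i\hat U=2\pi i(1-\nu)^{-2}$. This is exactly the major of $2\pi in$ at $1-\nu$, which confirms the normalisation of the integers.

**Example 7.2: $F(x)=1-e^{2\pi ix}$.** This input, which belongs to the trefoil, is not tame. Since $C$ is empty, conclusion (ii) would make $\hat U$ entire. But $\tilde U$ is the Kontsevich–Zagier series, whose Borel transform has infinitely many singularities [CG]. So some hypothesis at infinity is indispensable.

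### 7.2 The figure-eight knot.

Take $F(x)=4\sin^2\pi x$, which is tame by Lemma 7.1(ii). Put $q=e^{2\pi i/n}$. Then $J(n)$ is the Kashaev invariant of $4_1$, and
$$\tilde U=\sum_{m\ge0}(q;q)_m(q^{-1};q^{-1})_m$$
is its perturbative series at the trivial flat connection. We have
$$D=\mathbb Z,\qquad\Omega=2\pi i\mathbb Z,\qquad\tilde G=n,\qquad C=\pm\tfrac16+\mathbb Z.$$

The real primitive of $f$ is odd and $1$-periodic. So $\nu_c\in\pm v+\Omega$, where
$$v=-2\int_0^{1/6}\log(2\sin\pi x)\,dx=\frac{\operatorname{Vol}(4_1)}{2\pi}=0.32306\ldots$$
By periodicity there are, up to sign, only two inner generators $\tilde I_{\pm1/6}$.

The possible singular points now form a discrete set. Theorem 1.1 shows that all other points are regular on every sheet, and we obtain:

**Corollary 7.1 (Resurgence for $4_1$).**

*(i) The Borel transform $\hat U$ extends to the universal cover of $\mathbb C\setminus(\pm v+2\pi i\mathbb Z)$. On every sheet, the singularity of $2\pi i\hat U$ over a point of $\pm v+2\pi i\mathbb Z$ is an integer multiple of the major of $n\tilde I_{\pm1/6}$.*

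*(ii) The generating series $j$ of the Kashaev invariants extends to the universal cover of $\mathbb C\setminus\{0,e^{-v},1,e^v\}$. In the variable $\nu=\log\zeta$, its singularities over $1$ and $e^{\pm v}$ are integer multiples of the majors of $\tilde U$ and of $n\tilde I_{\pm1/6}$ respectively.*

Next let $t=e^{2\pi iy}$ and $F(x)=t+t^{-1}-2\cos2\pi x$, which is again tame. Then
$$\tilde U=\sum_{m\ge0}\ \prod_{k=1}^m(t+t^{-1}-q^k-q^{-k})$$
is the loop (Melvin–Morton–Rozansky) expansion of the coloured Jones polynomial of $4_1$. The Alexander polynomial is $1-F(0)=3-t-t^{-1}$.

**Corollary 7.2 (The loop expansion).** *For every $t\in\mathbb C^*$ that is not a root of the Alexander polynomial, the Borel transform of the loop expansion of $4_1$ is endlessly continuable. Its singularities lie over the sets $\nu_c+2\pi i(\mathbb Z+y\mathbb Z)$, and all its resurgence constants are integers.*

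## 8 Earlier work and references.

### 8.1 Earlier work.

**The statement.** The generators, the ingress factor and the scheme original → outer → inner are due to Écalle and Sharma [ES]. They argue for this scheme when $f$ is holomorphic, sketch it for meromorphic $F$, and test it numerically for $4_1$. They also observe that the resurgence constants are rigid, and list them for monomial $F$.

Garoufalidis [G] formulated the resurgence conjectures for knots. He reports the one-dimensional sum-product case, including $4_1$, as proved, referring to [ES] and to a preprint with Costin that I have not been able to consult. However, the later paper [GGMW] says that a proof of resurgence of the perturbative series is missing, and its resummation formulas are still quoted as conjectures in [KMM]. The towers of singularities and their integer constants were predicted in [GGM] and [GGMW].

The trefoil and related series were settled by explicit formulas in [CG] and [CFGOW]. For hyperbolic knots, Fantini and Wheeler [FW] treat the series attached to the roots of $(-z)^A=(1-z)^B$, which include the non-trivial flat connections of $4_1$ and $5_2$. In our language these are inner generators. For that family they prove more than we do, namely Borel summability, with an algorithm for the Stokes constants. Theorem 1.1 goes beyond their work in allowing any tame input, and in covering the outer and original generators. The values of the constants conjectured in [GGMW] are not proved here.

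**The method.** Thimble decompositions are classical [P]. Descent paths that branch on Stokes lines come from Aoki, Kawai and Takei [AKT]. Patching integrands with a common phase, and disposing of the resulting "tails" by iteration, is the method of [FW], from which I also take that word. I further recall announcements by Andersen, Fantini, Kontsevich and Wheeler of a homological treatment of state integrals, of which I have seen no text.

Working modulo exponentially small functions goes back to Ramis and Sibuya; see [MR]. Lemma 2.1 is a linear, truncated instance of the principle, conjectured by Kontsevich and Soibelman [KS], that gluing sectors by exponentially small jumps produces resurgent series.

### 8.2 References.

**[AKT]** T. Aoki, T. Kawai, Y. Takei, *On the exact steepest descent method: a new method for the description of Stokes curves*, J. Math. Phys. 42 (2001).

**[CFGOW]** S. Crew, V. Fantini, A. Goswami, R. Osburn, C. Wheeler, *Resurgence, Habiro elements and strange identities*, arXiv:2304.07001.

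**[CG]** O. Costin, S. Garoufalidis, *Resurgence of the Kontsevich–Zagier series*, Ann. Inst. Fourier 61 (2011), 1225–1258.

**[CNP]** B. Candelpergher, J.-C. Nosmas, F. Pham, *Approche de la résurgence*, Hermann, 1993.

**[ES]** J. Écalle, Sh. Sharma, *Power series with sum-product Taylor coefficients and their resurgence algebra*, arXiv:0912.3687.

**[FW]** V. Fantini, C. Wheeler, *Summability for state integrals of hyperbolic knots*, arXiv:2410.20973.

**[G]** S. Garoufalidis, *Chern–Simons theory, analytic continuation and arithmetic*, arXiv:0711.1716.

**[GGM]** S. Garoufalidis, J. Gu, M. Mariño, *The resurgent structure of quantum knot invariants*, arXiv:2007.10190.

**[GGMW]** S. Garoufalidis, J. Gu, M. Mariño, C. Wheeler, *Resurgence of Chern–Simons theory at the trivial flat connection*, arXiv:2111.04763.

**[KMM]** R. Kashaev, V. Mangazeev, M. Mariño, *Analytic quantum invariants*, arXiv:2610.24247.

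**[KS]** M. Kontsevich, Y. Soibelman, *Analyticity and resurgence in wall-crossing formulas*, arXiv:2005.10651.

**[MR]** B. Malgrange, J.-P. Ramis, *Fonctions multisommables*, Ann. Inst. Fourier 42 (1992).

**[P]** F. Pham, *Vanishing homologies and the $n$ variable saddlepoint method*, Proc. Sympos. Pure Math. 40 (1983).
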